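\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\lin}{\overline}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Multi-curve Green's function for $N$-SLE:\\ the boundary case, with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
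\maketitle

\begin{abstract}
Let $\kappa\in(0,8)$, and take any set of curves in an $N$-SLE$_\kappa$ with any link pattern. We show that the probability that all of them come within distance $r$ of a boundary point is asymptotic to a positive multiple of a power of $r$. We identify the exponent and, up to a constant, the coefficient. The point may be an endpoint of a curve, and the boundary need not be analytic. When it is analytic, the relative error is $O(r)$, and this is optimal. The proof rests on a differential inequality for the Dunkl Laplacian.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}
The boundary Green's function of a family of SLE curves is the normalized probability that each of them passes within a small distance $r$ of a given boundary point. Lawler \cite{Law} proved that it exists for one chordal SLE$_\kappa$ curve. Zhan \cite[Theorem 1.1]{Z} proved that it exists for the two curves of a $2$-SLE$_\kappa$ at an analytic boundary point, and computed it up to a constant. His relative error is $O(r^{5/6})$, or $O(r^{4/5})$ if the point is an endpoint. We extend his theorem to every set of curves in every $N$-SLE$_\kappa$, and we find the optimal rate.

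Fix $\kappa\in(0,8)$. Let $D$ be a simply connected domain and $z_0\in\pa D$. We assume that there are $\nu>0$ and a conformal map $f$ from $D$ onto the upper half-plane $\HH$ such that
\begin{equation}\label{hyp}
|z-z_0|^{\nu}|f(z)|\to1\quad\text{as }D\ni z\to z_0 .
\end{equation}
This holds with $\nu=1$ if $\pa D$ is analytic, or only Dini-smooth, near $z_0$. It holds at a Dini-smooth corner of opening $\pi/\nu$ as well \cite[Chapter 3]{Pom}.

Let $(\eta_l)_{l\in\Lambda}$ be an $N$-SLE$_\kappa$ in $D$ with link pattern $\Lambda$. There are two cases:
\begin{enumerate}
\item[(A)] $z_0$ is not an endpoint of any curve;
\item[(B)] $z_0$ is an endpoint of a curve.
\end{enumerate}
Let $x=(x_1<\dots<x_k)$ list the finite $f$-images of the endpoints, so that $k=2N$ in Case (A) and $k=2N-1$ in Case (B). Let $\PP_x$ be the law of the image curves in $\HH$, and let $Z_\Lambda$ be their pure partition function (Section \ref{sec-sle}). Put
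\begin{equation}\label{defG}
G_\Lambda(x)=\frac{\prod_{i<j}(x_j-x_i)^{2/\kappa}}{Z_\Lambda(x)},\qquad
\alpha_n=\begin{cases} n(4n+4-\kappa)/\kappa&\text{in Case (A)},\\ (n-1)(4n+4-\kappa)/\kappa&\text{in Case (B)}.\end{cases}
\end{equation}

For $S\subset\Lambda$, let $\lin S$ consist of $S$, the links that separate a link of $S$ from $z_0$, and, in Case (B), the link ending at $z_0$. Call $S$ \emph{closed} if $\lin S=S$. A closed set $S$ is itself a link pattern, so $G_S$ is defined by (\ref{defG}). Let $x_S$ list its finite endpoints. Let $K$ be the hull in $\HH$ generated by the curves outside $S$, with mapping-out function $g_K$, and let $\Gamma$ be the event that no point of $x_S$ lies in $\lin K$. We define
\begin{equation}\label{defGS}
G_{\Lambda,S}(x)=\EE_x\big[\one_\Gamma\, G_S(g_K(x_S))\big].
\end{equation}
In particular $G_{\Lambda,\Lambda}=G_\Lambda$.

\begin{Theorem}\label{main}
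Let $\kappa\in(0,8)$ and $N\ge1$, and assume (\ref{hyp}). Let $S\subset\Lambda$ contain a link that does not end at $z_0$, and let $n=|\lin S|$.
\begin{enumerate}
\item[(i)] There is a constant $C_{\lin S}$, depending only on $\kappa$, the case, and the link pattern $\lin S$ as seen from $z_0$, such that
\begin{equation}\label{limit}
\lim_{r\to0^+}r^{-\nu\alpha_n}\,\PP[\dist(z_0,\eta_l)<r\text{ for all }l\in S]=C_{\lin S}\,G_{\Lambda,\lin S}(x)\in(0,\infty).
\end{equation}
\item[(ii)] If $\pa D$ is analytic near $z_0$, the error in (\ref{limit}) is $O(r)$.
\item[(iii)] This rate is optimal. Let $D$ be the unit disc and $S=\Lambda$. For every $\kappa$ and $\Lambda$, and in either case, the error is not $o(r)$ for a set of $x$ of positive measure.
\item[(iv)] If $D$ is a half-plane, $S=\Lambda$, and Case (A) holds, the error is $O(r^2)$. For almost every $x$ it is not $o(r^2)$.
\end{enumerate}
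\end{Theorem}

For $N=2$ and $S=\Lambda$, the hypergeometric formula for $Z_\Lambda$ turns (\ref{defG}) into constant multiples of the functions $G_1,G_2,G_3$ of \cite{Z}.

For $N\ge3$, the closest earlier work is by Huang, Wu and Yang \cite{HWY}, who treat $\kappa\le4$, Case (A) and $S=\Lambda$. They introduced $G_\Lambda$ for general $N$, related the curves to Dyson Brownian motion, and found the tail of the lifetime in the common-time parametrization. They also estimated, up to multiplicative constants, the probability that every curve is large in a sense comparable to half-plane capacity. These results do not give the limit (\ref{limit}).

For $\lin S\ne\Lambda$, the existence of the limit appears to be new even when $N=2$. It is assumed in the heuristic discussion in \cite[Section 4.3]{Z26}. The exponents in Case (A) are boundary arm exponents of SLE \cite{WZ}. A different extension, to one curve and several boundary points, is in \cite{FZ}.

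\subsection{Strategy}
Send $z_0$ to $\infty$, and let $p(x,L)$ be the probability that all curves leave the disc of radius $L$. In \cite{Z,HWY} several curves are grown simultaneously, which is delicate for $\kappa>4$ because they touch. We grow only one curve at a time.

Growing the curve from $x_j$ for time $t$ moves the circle of radius $L$ by $O(t)$. As in \cite{LR,Z}, we squeeze the image between two concentric circles. We do so for infinitesimal $t$, and obtain $|\A_jp|\le-9\,\pa_Lp$, where $\A_j$ is the generator of the marked points. Each $\A_j$ is degenerate, but their sum is elliptic, as is familiar for exact solutions of the SLE equations \cite{FK}. Conjugated by $G_\Lambda$, the sum becomes the generator $\LL$ of Dyson Brownian motion (cf.\ \cite{Car,HWY}). So $\psi=p(\cdot,1)/G_\Lambda$ satisfies
\[
|\LL\psi|\le c\,(\alpha_N\psi+x\cdot\nabla\psi).
\]
The theorem for $S=\Lambda$ is a regularity statement for $\psi$ at $x=0$.

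The main difficulty is to show that the inequality persists where points collide, since $1/G_\Lambda$ may blow up there. We do this by approximating $p$ with functions that are bounded by multiples of $G_\Lambda$. The heat kernel of $\LL$ then gives an expansion of $\psi$ at $0$. In Case (A), M\"obius invariance removes its linear and logarithmic terms. Smaller sets $S$ are handled by conditioning on the other curves.

\subsection{Outline}
Section \ref{sec-prel} collects known results. Section \ref{sec-ineq} derives the differential inequalities, and Section \ref{sec-reg} uses them to expand $\psi$. Section \ref{sec-green} gives estimates in $\HH$ that are uniform in $x$, and deduces Theorem \ref{main}.

\section{Preliminaries}\label{sec-prel}
Let $k\ge2$ and $\W=\{x\in\R^k:x_1<\dots<x_k\}$. We write $|x|$ for the Euclidean norm, $\W(r)=\{x\in\W:|x|<r\}$, $\Sigma(x)=\sum_ix_i$, and $\mathbf e=(1,\dots,1)$. A function on $\R^k$ is \emph{symmetric} if it is invariant under permutations of the coordinates. Unless a test function or a general domain is involved, constants depend only on $\kappa$ and $N$.

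\subsection{$\HH$-hulls}
For an $\HH$-hull $K$, let $g_K:\HH\setminus K\to\HH$ be the conformal map with $g_K(z)-z\to0$ at $\infty$, extended by reflection. Suppose $K\subset\{|z|\le R\}$. Then
\begin{equation}\label{hull}
|g_K(z)-z|\le3R\ \text{ off }\lin K,\qquad |g_K(z)-z|\le 3R^2/|z|\ \text{ for }|z|>R .
\end{equation}
The first bound is \cite[(3.12)]{LawB}, and the second follows by the Schwarz lemma. Let $U_L=\{z\in\lin\HH:|z|>L\}$. If $L>R$ and $|g_K(z)-z|\le\delta$ on $\{|z|=L\}$, then
\begin{equation}\label{squeeze}
U_{L+\delta}\subset g_K(U_L)\subset U_{L-\delta},
\end{equation}
because $g_K$ maps the exterior of that circle onto the exterior of its image.

\subsection{Multiple SLE}\label{sec-sle}
A link pattern $\Lambda$ is a non-crossing pairing of $2N$ boundary points (prime ends). An $N$-SLE$_\kappa$ is a family of curves $(\eta_l)_{l\in\Lambda}$ in which each $\eta_l$, given the others, is a chordal SLE$_\kappa$ in the complementary component that has both endpoints of $l$ on its boundary.

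We work in $\HH$, with endpoints $x\in\W$ in Case (A), and $x$ and $\infty$ in Case (B). Let $\gamma_j$ be the curve with endpoint $x_j$, oriented away from $x_j$. Let $T_j$ be the first time it hits $(-\infty,x_{j-1}]\cup[x_{j+1},\infty)$, where an undefined interval is omitted. Let $b=\frac{6-\kappa}{2\kappa}$.

\begin{Proposition}\label{known}
Let $\kappa\in(0,8)$.
\begin{enumerate}
\item[(i)] The $N$-SLE$_\kappa$ exists, and its law $\PP_x$ is unique. In particular it is conformally invariant.
\item[(ii)] The law of $\eta_l$ is equivalent to that of chordal SLE$_\kappa$ restricted to the event that it does not separate the endpoints of another link. Given some of the curves, the others form independent multiple SLEs in the complementary components.
\item[(iii)] The pure partition function $Z=Z_\Lambda$ is positive and smooth on $\W$, and $\mathcal D_jZ=0$ for $1\le j\le k$, where
\[
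\mathcal D_j=\frac\kappa2\pa_j^2+\sum_{i\ne j}\Big(\frac{2}{x_i-x_j}\pa_i-\frac{2b}{(x_i-x_j)^2}\Big).
\]
In Case (A), $Z(x)=Z(\phi(x))\prod_i\phi'(x_i)^b$ for every M\"obius automorphism $\phi$ of $\HH$ with $\phi(x)\in\W$. In Case (B), $Z(x)$ means $\lim_{y\to\infty}y^{2b}Z_\Lambda(x,y)$.
\item[(iv)] Before $T_j$, the curve $\gamma_j$ is a Loewner curve, with $\pa_tg_t=2/(g_t-W_t)$ in the capacity parametrization. Let $X^j_t=W_t$ and $X^i_t=g_t(x_i)$ for $i\neq j$. Then $X$ is a diffusion in $\W$ with lifetime $T_j$ and generator
\[
\A_j=\frac\kappa2\pa_j^2+\kappa(\pa_j\log Z)\,\pa_j+\sum_{i\ne j}\frac2{x_i-x_j}\pa_i .
\]
At a stopping time $\tau$, given the past and on $\{\tau<T_j\}$, the remaining curves are the $g_\tau^{-1}$-image of a sample from $\PP_{X_\tau}$.
\end{enumerate}
\end{Proposition}

See \cite{PW,BPW} for $\kappa\le4$, and \cite{Wu,Z23,AHSY,FLPW} for $\kappa\in(4,8)$, in particular \cite[Theorems 1.2 and 1.3]{AHSY}. Part (ii) comes from the cascade relation in those papers. The last sentence of (iv) follows from uniqueness and the Markov property of chordal SLE. Case (B) follows from Case (A) by a M\"obius change of coordinates \cite{SW}.

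\begin{Lemma}\label{topo}
\begin{enumerate}
\item[(i)] Almost surely on $\{T_j<\infty\}$, one of the curves lies in the closure of the hull generated by $\gamma_j[0,T_j]$.
\item[(ii)] Join the endpoints of the links by disjoint closed crosscuts, and choose a neighborhood of each in $\lin\HH\cup\{\infty\}$. With positive probability, every curve stays in its neighborhood.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) This is clear if $\gamma_j$ is complete at time $T_j$. Otherwise $\gamma_j(T_j)$ is not a marked point, by Proposition \ref{known}(ii) and $\kappa<8$. So $\gamma_j[0,T_j]$ separates a neighbor $x_i$ of $x_j$ from $\infty$. The curve ending at $x_i$, whether it is $\gamma_j$ or another one, cannot leave the closed hull.

(ii) For $N=1$ this is well known. It follows from the support theorem for Brownian motion and the fact that SLE$_\kappa$ a.s.\ stays away from a given boundary point. For $N>1$, take the neighborhoods disjoint and use Proposition \ref{known}(ii) and induction.
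\end{proof}

Write $G=G_\Lambda=\Delta/Z$, where $\Delta=\prod_{i<j}(x_j-x_i)^{2/\kappa}$. The function $Z$ is homogeneous of degree $-kb$ in Case (A) and $-(k-1)b$ in Case (B). So $G$ is translation invariant and homogeneous of degree $\alpha_N$.

We have $\A_ju=Z^{-1}\mathcal D_j(Zu)$, and a direct calculation gives $\mathcal D_j\Delta=0$. Hence
\[
G^{-1}\A_j(Gu)=\Delta^{-1}\mathcal D_j(\Delta u)=\frac\kappa2\pa_j^2u+2\sum_{i\ne j}\frac{\pa_ju-\pa_iu}{x_j-x_i}.
\]
It follows that
\begin{equation}\label{conj}
\A_jG=0,\qquad \sum_{j=1}^k\A_j(Gu)=\frac\kappa2\,G\,\LL u,\qquad\text{where}\quad
\LL=\sum_j\pa_j^2+\frac8\kappa\sum_{i<j}\frac{\pa_j-\pa_i}{x_j-x_i}.
\end{equation}

\subsection{The Dunkl heat kernel}
The operator $\LL$ is the Dunkl Laplacian of type $A_{k-1}$ and multiplicity $4/\kappa>1/2$, acting on symmetric functions. It preserves smooth symmetric functions on $\R^k$. It is formally self-adjoint for the measure
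\[
m(dx)=\one_\W(x)\prod_{i<j}(x_j-x_i)^{8/\kappa}\,dx,
\]
which is homogeneous of degree $d=k+4k(k-1)/\kappa$. The following facts are from \cite{R98,R99,RV} and \cite[Proposition 6]{Chy}.

\begin{Proposition}\label{dunkl}
The diffusion generated by $\LL$ and started in $\W$ never hits $\pa\W$. Its transition probabilities are $H_t(x,y)\,m(dy)$, where $H_t(x,y)=H_t(y,x)$ is smooth on $(0,\infty)\times\R^k\times\R^k$ and symmetric in each variable, and $\pa_tH=\LL H$. Moreover,
\begin{equation}\label{rosler}
H_t(x,y)=c_0\,t^{-d/2}\int\exp\Big(-\frac{|x|^2+|y|^2-2\xi\cdot y}{4t}\Big)\mu_x(d\xi),
\end{equation}
where $c_0>0$ and $\mu_x$ is a probability measure on $\{|\xi|\le|x|\}$. The semigroup $P_t$ is strongly continuous on $L^1(m)$. For $\varphi\in C_c^\infty(\W)$, the function $P_t\varphi(y)$ is smooth on $[0,\infty)\times\R^k$.
\end{Proposition}

We need three standard consequences (cf.\ \cite[Section 4]{ADH}):
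\begin{align}
H_t(x,y)&\le c_0\,t^{-d/2}e^{-(|x|-|y|)^2/4t},\label{H1}\\
|\pa_x^\beta\pa_y^{\beta'}H_t(x,y)|&\le C_{\beta,\beta'}\,t^{-(|\beta|+|\beta'|)/2}H_{2t}(x,y),\label{H2}\\
|y|\,|\nabla_yH_t(x,y)|&\le C(1+|x|/\sqrt t)\,H_{2t}(x,y).\label{H3}
\end{align}
To check them, note that $Q=|x|^2+|y|^2-2\xi\cdot y$ is at least $(|x|-|y|)^2$, which gives (\ref{H1}). Also $|y-\xi|\le\sqrt Q$ and $|y|\le|x|+\sqrt Q$. Differentiating (\ref{rosler}) in $y$ therefore gives (\ref{H3}), and (\ref{H2}) for $\beta=0$. The general case of (\ref{H2}) follows from $H_t(x,y)=\int H_{t/2}(z,x)H_{t/2}(z,y)\,m(dz)$.

\section{Differential Inequalities}\label{sec-ineq}
In this section and the next, $S=\Lambda$ and $\alpha=\alpha_N$. Let
\[
\rho=\min_{l\in\Lambda}\,\sup_{z\in\eta_l}|z|,\qquad p(x,L)=\PP_x[\rho>L],\qquad \psi(x)=\frac{p(x,1)}{G(x)} .
\]
By scaling,
\begin{equation}\label{scale}
p(x,L)=G(x)L^{-\alpha}\psi(x/L).
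\end{equation}

For lower bounds we use a smaller event. Let
\[
B=\{z\in\lin\HH:|z|\ge2\}\cup\{z\in\lin\HH:|z|\ge3/4,\ \operatorname{Im}z\le1/2\}.
\]
For $L\ge1$, let $\til E_L$ be the event that $\rho>L$ and every bounded curve has distance more than $L-1$ from $B$. Put $\til p(x,L)=\PP_x[\til E_L]$ and $\til\psi=\til p(\cdot,1)/G$. Then $\til p\le p$, and $\til p$ decreases in $L$. By Lemma \ref{topo}(ii), $\til p(x,1.1)>0$ for $x\in\W(1/4)$.

\subsection{Growing one curve}
Fix $j$ and an open set $O$ with compact closure in $\W(1/4)$. Let $X$ be as in Proposition \ref{known}(iv), started from $x\in O$, and let $\sigma$ be its exit time from $O$. For $0<t\le1/64$ put $\tau=t\wedge\sigma$. Then $0<\tau<T_j$.

\begin{Lemma}\label{one}
For $x\in O$ and $L\ge3/4$,
\begin{equation}\label{sandwich}
\EE_x[p(X_\tau,L+9\tau)]\le p(x,L)\le\EE_x[p(X_\tau,L-9\tau)].
\end{equation}
The first inequality also holds for $\til p$ when $1\le L\le1.1$.
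\end{Lemma}
\begin{proof}
Up to time $\tau$ we have $|W|\le1/4$, so the Loewner flow has speed at most $8$ on $\{|z|\ge1/2\}$. Thus no point with $|z|\ge5/8$ is swallowed by time $\tau$, and
\begin{equation}\label{move}
|g_\tau(z)-z|\le8\tau,\qquad|z|\ge5/8 .
\end{equation}
Now (\ref{sandwich}) follows from (\ref{squeeze}) and Proposition \ref{known}(iv). For $L\le1.1$, the $(L-1)$-neighborhood of $B$ lies in $\{|z|\ge5/8\}$. So $\til E_L$ holds whenever the image configuration satisfies $\til E_{L+9\tau}$.
\end{proof}

\subsection{A truncation}
An \emph{exploration} consists of finitely many steps. In each step we grow one of the $\gamma_i$ up to a stopping time, no later than its exit from some bounded set, and map out the part that has grown. The exploration \emph{fails}, and stops, if the time $T_i$ of the current $N$-SLE is reached. Otherwise the step leaves a new $N$-SLE, by Proposition \ref{known}(iv).

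The \emph{final state} is the vector of endpoints of the last $N$-SLE, or $\dagger$ in case of failure. We set $G(\dagger)=0$. Explorations have three properties.
\begin{enumerate}
\item[(E1)] If an exploration with final state $Y$ is continued to one with final state $Y'$, then the conditional expectation of $G(Y')$ given the first exploration is at most $G(Y)$. Indeed $G$ is a positive local martingale during each step, by (\ref{conj}).
\item[(E2)] An exploration that stays in $\{|z|\le L\}$ a.s.\ does not fail on $\{\rho>L\}$. This follows from Lemma \ref{topo}(i).
\item[(E3)] Without failure, the final state is determined by the curves and the explored arcs $\gamma_i[0,s_i]$, whatever the order of the steps. Indeed, let $K$ be the hull of these arcs. The $i$-th coordinate is the limit of $g_K(\gamma_i(s))$ as $s\downarrow s_i$ along times with $\gamma_i(s)\in\HH\setminus K$.
\end{enumerate}

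For $L>|x|$, let $Y_L$ be the final state when $\gamma_1,\dots,\gamma_k$ are grown in turn, each until it first hits $\{|z|=L\}$. For $M>0$ define
\[
h_M=\min\{1,MG\},\qquad q_M(x,L)=\EE_x[h_M(Y_L)].
\]

\begin{Lemma}\label{trunc}
We have $q_M\le h_M$ and $\lim_{M\to\infty}q_M\ge p$. For almost every $(x,L)\in O\times(3/4,\infty)$, the second inequality in (\ref{sandwich}) holds for $q_M$.
\end{Lemma}
\begin{proof}
By Jensen's inequality, (E1) also holds for $h_M$. This gives $q_M\le h_M$. By (E2), up to null sets,
\[
\{\rho>L\}\subset\{Y_L\ne\dagger\}\subset\{\rho\ge L\}.
\]
The first inclusion gives $\lim_Mq_M\ge p$.

For each $x$ we have $\PP_x[\rho=L]=0$ for all but countably many $L$. Fix such a pair $(x,L)$. First grow $\gamma_j$ until $\tau$. Then, in the image, run the exploration that defines $Y_{L-9\tau}$. Call the final state $Y'$. By (\ref{move}) and (\ref{squeeze}), everything explored so far lies in $\{|z|\le L-\tau\}$.

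Continue by growing $\gamma_1,\dots,\gamma_k$ in turn until they first hit $\{|z|=L\}$, and call the final state $Y''$. On $\{\rho>L\}$ we have $Y''=Y_L$, by (E2) and (E3). Therefore
\[
q_M(x,L)=\EE_x[\one_{\{\rho>L\}}h_M(Y_L)]\le\EE_x[h_M(Y'')]\le\EE_x[h_M(Y')]=\EE_x[q_M(X_\tau,L-9\tau)].\qedhere
\]
\end{proof}

\subsection{Adding the inequalities}
Let $c=18k/\kappa$.

\begin{Lemma}\label{pde}
In the sense of distributions on $\W(1/4)\times(3/4,2)$,
\begin{align}
(\LL-c\,\pa_L)u&\ge0\quad\text{for }u=p/G\text{ and }u=q_M/G,\label{sub}\\
(\LL+c\,\pa_L)u&\le0\quad\text{for }u=p/G .\label{super}
\end{align}
Inequality (\ref{super}) also holds for $u=\til p/G$ on $\W(1/4)\times(1,1.1)$.
\end{Lemma}
\begin{proof}
Let $v$ be $p$ or $q_M$, and let $\varphi\ge0$ be a test function. Choose $O$ so that $\varphi$ is supported in $O\times(3/4,2)$. The process $(X_t,L-9t)$ has generator $\mathcal B=\A_j-9\pa_L$. Cut off its coefficients smoothly outside a neighborhood of $\lin O\times[1/2,3]$, and let $Q_t$ be the resulting semigroup.

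We have $\PP_x[\sigma\le t]=o(t)$ uniformly on the support of $\varphi$. So Lemmas \ref{one} and \ref{trunc} give $\int\varphi\,(Q_tv-v)\,dx\,dL\ge-o(t)$. On the other hand, for every bounded Borel function $v$,
\[
\frac1t\int\varphi\,(Q_tv-v)=\frac1t\int_0^t\!\!\int(\mathcal B^*\varphi)\,Q_sv\;ds\longrightarrow\int v\,\mathcal B^*\varphi\qquad(t\to0).
\]
The identity holds for smooth $v$ and extends by a monotone class argument. The limit holds because $Q_sv\to v$ in $L^1_{\rm loc}$.

Thus $(\A_j-9\pa_L)v\ge0$ for every $j$. Summing over $j$ and using (\ref{conj}) gives (\ref{sub}). The same argument with $L+9t$ proves the other assertions.
\end{proof}

The next lemma lets test functions reach $\pa\W$. It uses $\kappa<8$.

\begin{Lemma}\label{wall}
Let $I$ be an open interval and $a\in\R$. Suppose $u$ is essentially bounded and $(\LL-a\,\pa_L)u\ge0$ on $\W(r)\times I$. Then
\[
\iint u\,(\LL\varphi+a\,\pa_L\varphi)\,dm\,dL\ge0
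\]
for every smooth $\varphi\ge0$ that is symmetric in $x$ and compactly supported in $\{x\in\R^k:|x|<r\}\times I$.
\end{Lemma}
\begin{proof}
Take a smooth $\vartheta:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\vartheta_\eps(x)=\prod_i\vartheta((x_{i+1}-x_i)/\eps)$. The inequality holds for $\vartheta_\eps\varphi$ by hypothesis. The difference $\LL(\vartheta_\eps\varphi)-\vartheta_\eps\LL\varphi$ is $O(\eps^{-2})$, and it vanishes unless some gap $x_{i+1}-x_i$ is at most $2\eps$. That part of $\W(r)$ has $m$-measure $O(\eps^{1+8/\kappa})=o(\eps^2)$. Now let $\eps\to0$.
\end{proof}

\section{Regularity at the Origin}\label{sec-reg}
\subsection{Upper and lower bounds}
\begin{Lemma}\label{upper}
The function $\psi$ is essentially bounded on $\W(1/8)$.
\end{Lemma}
\begin{proof}
By (\ref{conj}), $\LL(1/G)=0$ in $\W$. So $1/G$ is a positive local martingale for the diffusion of Proposition \ref{dunkl}, and $P_1(1/G)\le1/G$. For fixed $x$, the kernel $H_1(x,\cdot)$ is bounded below on bounded sets. Hence
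\begin{equation}\label{integrable}
\int_{\W(1/4)}G^{-1}\,dm<\infty .
\end{equation}

Let $\varphi\ge0$ be smooth with compact support in $\W(1/8)\times(1,3/2)$. Put
\[
\Phi(y,L)=\int_0^\infty P_t[\varphi(\cdot,L+ct)](y)\,dt .
\]
Then $\Phi$ is nonnegative, smooth and symmetric in $y$. It vanishes for $L\ge3/2$, and $(\LL+c\,\pa_L)\Phi=-\varphi$ for $y\in\W$.

Take a smooth cutoff $\zeta(y,L)$, radial in $y$, that equals $1$ if $|y|\le1/6$ and $L\ge0.9$, and equals $0$ if $|y|\ge1/5$ or $L\le0.8$. Where $\zeta$ is not locally constant, the kernel $H_t(x,y)$ enters $\Phi$ only with $|y|-|x|\ge1/24$ or $ct\ge0.1$. There $|\Phi|+|\nabla_y\Phi|\le C\iint\varphi\,dm\,dL$, by (\ref{H1}) and (\ref{H2}).

The function $u=q_M/G$ is at most $M$, so Lemma \ref{wall} applies to (\ref{sub}) with the test function $\zeta\Phi$. Since also $u\le1/G$, we get
\[
\iint u\varphi\,dm\,dL\le\iint u\,\big[\Phi\,(\LL+c\,\pa_L)\zeta+2\nabla\zeta\cdot\nabla\Phi\big]\,dm\,dL\le C\int_{\W(1/4)}G^{-1}\,dm\iint\varphi\,dm\,dL .
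\]
Here $C$ depends on neither $M$ nor $\varphi$. By (\ref{integrable}), $q_M/G$ is essentially bounded on $\W(1/8)\times(1,3/2)$, uniformly in $M$. Let $M\to\infty$, and use Lemma \ref{trunc} and (\ref{scale}).
\end{proof}

From now on, $\chi:\R^k\to[0,1]$ is a fixed smooth radial function that is supported in $\{|y|<1/8\}$ and equals $1$ on $\{|y|\le1/16\}$.

\begin{Lemma}\label{lower}
We have $\displaystyle\limsup_{\eps\to0}\int_{\W(1)}\til\psi(\eps x)\,m(dx)>0$.
\end{Lemma}
\begin{proof}
The function $u=\til p/G$ is essentially bounded on $\W(1/8)\times(1,1.1)$, by Lemma \ref{upper}. For $0<t<0.1/c$ let
\[
J(t)=\int u(y,1+ct)\,\chi(y)H_t(0,y)\,m(dy).
\]
Apply Lemma \ref{wall} to $-u$ and (\ref{super}), with test functions $\varphi(t)\chi(y)H_t(0,y)$, where $L=1+ct$. This gives, in the sense of distributions,
\[
J'(t)\le\int u\,\big|H_t(0,\cdot)\LL\chi+2\nabla\chi\cdot\nabla H_t(0,\cdot)\big|\,dm\le Ce^{-\delta/t}
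\]
for some $\delta>0$. Next, $u(y,1+ct)\ge u(y,1.1)>0$. Restricting the integral to $|y|^2\le2\delta$ shows that $J(t)\ge C^{-1}e^{-\delta/2t}$. So we can fix a small $t_0$ such that
\[
J(t)\ge J(t_0)-Ce^{-\delta/t_0}>0\quad\text{for almost every }t<t_0 .
\]

On the other hand, $J(t)\le\int(\chi\til\psi)(\sqrt t\,x)H_1(0,x)\,m(dx)$, and $\chi\til\psi$ is essentially bounded. If the lemma failed, then by scaling $\til\psi(\eps\,\cdot)$ would tend to $0$ in $L^1(m)$ on every ball. This would force $J(t)\to0$, a contradiction.
\end{proof}

\subsection{The expansion}
Let $\Theta(x)=\Sigma(x)^2-\frac kd|x|^2$. Since $\LL|x|^2=2d$ and $\LL\Sigma^2=2k$, we have $\LL\Theta=0$. The symmetric quadratic forms are spanned by $|x|^2$ and $\Theta$.

\begin{Proposition}\label{expansion}
There are constants $a_0>0$ and $a_1\in\R$, and a function $\omega$ with $|\omega(r)|\le C\log(1/r)$, such that for all distinct $x,x'\in\W(1/32)$,
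\begin{gather}
\psi(x)=a_0+a_1\Sigma(x)+\omega(|x|)\,\Theta(x)+O(|x|^2),\label{exp}\\
|\psi(x)-\psi(x')|\le C|x-x'|\log(1/|x-x'|).\label{loglip}
\end{gather}
\end{Proposition}
\begin{proof}
\emph{Step 1: an elliptic inequality.} In this step, test functions are smooth, symmetric, and supported in $\{|y|<1/8\}$. Let $u=p/G$ and $F\ge0$. By (\ref{scale}),
\[
\int u(x,L)F(x)\,m(dx)=L^{d-\alpha}\int\psi(y)F(Ly)\,m(dy),
\]
which is smooth in $L$ near $1$. By Lemmas \ref{upper} and \ref{wall}, we may test (\ref{sub}) and (\ref{super}) against $F(x)\varphi(L)$. Letting $\varphi$ concentrate at $L=1$ gives
\[
\pm\int\psi\,\LL F\,dm\le c\int\psi\,\big((\alpha-d)F-y\cdot\nabla F\big)\,dm .
\]
Suppose $|F_0|\le F$. Apply this to $F+F_0$ and $F-F_0$ with opposite signs, and add. Since $\psi$ is essentially bounded, we obtain
\begin{equation}\label{key}
\Big|\int\psi\,\LL F_0\,dm\Big|\le C\int\big(F+|y|\,|\nabla F|\big)\,dm ,
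\end{equation}
with $C$ independent of $F$ and $F_0$.

\emph{Step 2: smoothing.} Let $V_t=P_t(\chi\psi)$ and $v_t=\pa_tV_t$. These are smooth symmetric functions on $\R^k$. We claim that
\begin{equation}\label{vt}
|\pa^\beta v_t(x)|\le C\,t^{-|\beta|/2}(1+|x|/\sqrt t),\qquad|x|\le1/32,\quad0<t\le1,\quad|\beta|\le3 .
\end{equation}
Put $h=\pa_x^\beta H_t(x,\cdot)$. Then
\[
\pa^\beta v_t(x)=\int\psi\,\LL(\chi h)\,dm-\int\psi\,(h\LL\chi+2\nabla\chi\cdot\nabla h)\,dm .
\]
The second integral involves only $|y|\ge1/16$, so it is bounded by (\ref{H1}) and (\ref{H2}). For the first, (\ref{H2}) allows us to use (\ref{key}) with $F=Ct^{-|\beta|/2}\chi H_{2t}(x,\cdot)$. Then (\ref{H3}) gives (\ref{vt}).

By (\ref{vt}), as $t\to0$ the functions $V_t$ converge uniformly on $\{|x|\le1/32\}$ to the continuous function
\begin{equation}\label{rep}
\psi_*=V_1-\int_0^1v_t\,dt .
\end{equation}
Since $V_t\to\chi\psi$ in $L^1(m)$, we have $\psi=\psi_*$ almost everywhere on $\W(1/32)$.

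\emph{Step 3: $\psi=\psi_*$ everywhere on $\W(1/32)$.} As in \cite{Dub,PW}, the diffusion generated by $\A_j$ satisfies H\"ormander's condition. Indeed, modulo $\pa_j$, the iterated brackets of $\pa_j$ with the drift are nonzero multiples of $\sum_{i\ne j}(x_i-x_j)^{-n}\pa_i$, $n\ge2$. Together with $\pa_j$ they span $\R^k$, by the Vandermonde determinant. So the law of $X_t$ on $\{t<\sigma\}$ is absolutely continuous \cite[Theorem 2.3.2]{Nua}.

Given $x\in\W(1/32)$, choose $O\ni x$ with compact closure in $\W(1/32)$. For small $t$, (\ref{sandwich}) and (\ref{scale}) give
\[
G(x)\psi(x)\le\EE_x\Big[\one_{\{t<\sigma\}}\,(G\psi_*)\Big(\frac{X_t}{1-9t}\Big)\Big]+\PP_x[\sigma\le t].
\]
Letting $t\to0$ yields $\psi(x)\le\psi_*(x)$. The other half of (\ref{sandwich}) gives the reverse inequality.

\emph{Step 4: conclusion.} To prove (\ref{loglip}), split the integral in (\ref{rep}) at $t=|x-x'|^2$. Use (\ref{vt}) with $\beta=0$ below that time and with $|\beta|=1$ above it.

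For (\ref{exp}), let $r=|x|$. By symmetry, the Taylor expansion of $v_t$ at $0$ has the form
\[
v_t(x)=v_t(0)+\pa_1v_t(0)\,\Sigma(x)+\lambda_t|x|^2+\lambda'_t\,\Theta(x)+R_t(x).
\]
By (\ref{vt}), $|\lambda'_t|\le C/t$, and $|R_t(x)|\le Cr^3t^{-3/2}$ for $t\ge r^2$. Thus $\int_{r^2}^1|R_t(x)|\,dt=O(r^2)$. Also
\[
\int_0^{r^2}\big(|v_t(x)|+|v_t(0)|+r\,|\pa_1v_t(0)|\big)\,dt=O(r^2).
\]
Finally $2d\,\lambda_t=\LL v_t(0)=\pa_tv_t(0)$, so
\[
\int_{r^2}^1\lambda_t\,dt=\frac{v_1(0)-v_{r^2}(0)}{2d}=O(1).
\]
Inserting these bounds in (\ref{rep}) proves (\ref{exp}), with
\[
a_0=\psi_*(0),\qquad a_1=\pa_1V_1(0)-\int_0^1\pa_1v_t(0)\,dt,\qquad\omega(r)=-\int_{r^2}^1\lambda'_t\,dt .
\]
Since $\psi\ge\til\psi$, Lemma \ref{lower} shows that $a_0>0$.
\end{proof}

\section{Boundary Green's Functions}\label{sec-green}
Let $E^S_L$ be the event that $\eta_l$ meets $U_L$ for every $l\in S$. A curve lies in the closed hull of any curve whose link separates it from $\infty$, so $E_L^S=E_L^{\lin S}$. The two theorems below are uniform in $x\in\W$.

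\begin{Theorem}\label{all}
There are constants $C_\Lambda>0$ and $C_\Lambda'\in\R$ such that, as $\eps=|x|/L\to0$,
\[
\frac{\PP_x[E_L^\Lambda]}{C_\Lambda G_\Lambda(x)L^{-\alpha_N}}=
\begin{cases}1+O(\eps^2)&\text{in Case (A)},\\[2pt] 1+C'_\Lambda\,\Sigma(x)/L+O(\eps^2\log(1/\eps))&\text{in Case (B)}.\end{cases}
\]
In Case (A), each line $x+\R\mathbf e$ contains at most two points at which the ratio is $1+o(L^{-2})$ as $L\to\infty$.
\end{Theorem}
\begin{proof}
Take $C_\Lambda=a_0$. Case (B) follows from (\ref{scale}) and (\ref{exp}).

In Case (A), let $\phi_s(z)=(z+s)/(1+sz)$ for $|s|<1$. This map preserves $\HH$ and the unit disc, so $p(\phi_s(x),1)=p(x,1)$ on $\W(1)$. By Proposition \ref{known}(iii) and the identity $\frac{k-1}\kappa+b=\frac\alpha k$, we have $G(\phi_s(x))=G(x)\prod_i\phi_s'(x_i)^{\alpha/k}$. Hence
\[
\psi(x)=\psi(\phi_s(x))\prod_i\phi_s'(x_i)^{\alpha/k}.
\]
Let $\delta=|x|+|s|$ be small. The product equals $1-\alpha(s^2+2s\Sigma(x)/k)+O(\delta^4)$, and $\phi_s(x)=x+s\mathbf e+O(\delta^3)$. By Proposition \ref{expansion},
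\begin{equation}\label{shift}
\psi(x+s\mathbf e)=\psi(x)+a_0\alpha\big(s^2+2s\Sigma(x)/k\big)+O\big(\delta^3\log(1/\delta)\big).
\end{equation}

Let $x^0=x-\Sigma(x)\mathbf e/k$ and $y_\pm=x^0\pm|x^0|\,\mathbf e/\sqrt{k(d-1)}$. These translates of $x$ satisfy
\[
|y_\pm|\le C|x|,\qquad\Theta(y_\pm)=0,\qquad\Sigma(y_+)+\Sigma(y_-)=0 .
\]
So (\ref{shift}) and (\ref{exp}) give
\[
\psi(x)=\tfrac12\big(\psi(y_+)+\psi(y_-)\big)+O(|x|^2)=a_0+O(|x|^2).
\]
By (\ref{scale}), this is the stated estimate.

Finally, suppose that the ratio is $1+o(L^{-2})$ at both $x$ and $x+s\mathbf e$. Then (\ref{shift}), applied to $x/L$ and $s/L$, gives $s^2+2s\Sigma(x)/k=0$.
\end{proof}

\begin{Theorem}\label{subset}
Let $S\subset\Lambda$ be closed and contain a link that does not end at $\infty$, and let $n=|S|$. Put $\theta=2$ in Case (A) and $\theta=1$ in Case (B). Then $0<G_{\Lambda,S}(x)\le C|x|^{\alpha_n}$, and as $\eps=|x|/L\to0$,
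\[
\PP_x[E^S_L]=C_S\,G_{\Lambda,S}(x)L^{-\alpha_n}+O(\eps^{\alpha_n+\theta}),
\]
with one exception. In Case (A) with $n=1<N$ and $\kappa\ge16/3$, the error term is replaced by $O(\eps^{\alpha_2}\log(1/\eps))$.
\end{Theorem}
\begin{proof}
We use downward induction on $n$. For $n=N$ this follows from Theorem \ref{all}. The bound on $G_\Lambda$ comes from taking $L$ to be a large constant times $|x|$, since probabilities are at most $1$.

Let $n<N$ and $\beta=\alpha_{n+1}-\alpha_n$. Then $\beta=\frac{8n+8}\kappa-1$ in Case (A). In Case (B), $\beta=\frac{8n+4}\kappa-1$ and $n\ge2$. Thus $\beta>\theta$ outside the exceptional case, and always $\beta>1$.

Let $K$ and $\Gamma$ be as in (\ref{defGS}). Put $\mathcal G=\one_\Gamma\,G_S(g_K(x_S))$ and $R=\max\{|x|,\sup_{z\in K}|z|\}$. Since $S$ is closed, Lemma \ref{topo}(ii) gives $\PP_x[\Gamma]>0$. So $G_{\Lambda,S}(x)=\EE_x[\mathcal G]>0$.

If $R>r\ge|x|$, some curve outside $S$ meets $U_r$. The induction hypothesis, applied to the closures of the sets $S\cup\{l\}$, therefore gives
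\begin{equation}\label{extra}
\PP_x[E^S_r\cap\{R>r\}]\le C(|x|/r)^{\alpha_{n+1}},\qquad r\ge|x| .
\end{equation}

Now condition on the curves outside $S$. Off $\Gamma$, some curve of $S$ stays in $\lin K$. On $\Gamma$, the $g_K$-images of the curves of $S$ form an $n$-SLE$_\kappa$ with pattern $S$ and finite endpoints $g_K(x_S)$. By (\ref{hull}), $|g_K(x_S)|\le CR$, and (\ref{squeeze}) holds with $\delta=3R^2/L$. So Theorem \ref{all} provides a constant $C_1>1$ such that, on $\{C_1R\le L\}$,
\begin{equation}\label{cond}
\PP_x[E^S_L\mid\eta_l,\ l\notin S]=C_S\,\mathcal G\,L^{-\alpha_n}\big(1+O((R/L)^\theta)\big)\ge\tfrac12C_S\,\mathcal G\,L^{-\alpha_n}.
\end{equation}

Let $\Omega_0=\{R=|x|\}$ and $\Omega_i=\{2^{i-1}|x|<R\le2^i|x|\}$ for $i\ge1$. Use the lower bound in (\ref{cond}) with $L_i=C_12^i|x|$, and then (\ref{extra}) if $i\ge1$. This gives
\[
\EE_x[\one_{\Omega_i}\mathcal G]\le CL_i^{\alpha_n}\,\PP_x[E^S_{L_i}\cap\Omega_i]\le C|x|^{\alpha_n}2^{-i\beta}.
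\]
Summing over $i$ shows that $G_{\Lambda,S}(x)\le C|x|^{\alpha_n}$.

Finally, use (\ref{cond}) on $\{C_1R\le L\}$, and (\ref{extra}) with $r=L/C_1$ on the complement:
\begin{align*}
\big|\PP_x[E^S_L]-C_S\,G_{\Lambda,S}(x)L^{-\alpha_n}\big|
&\le C\eps^{\alpha_{n+1}}+CL^{-\alpha_n}\,\EE_x\big[\mathcal G\min\{1,R/L\}^\theta\big]\\
&\le C\eps^{\alpha_n}\Big(\eps^\beta+\sum_{i\ge0}2^{-i\beta}\min\{1,2^i\eps\}^\theta\Big).
\end{align*}
The bracket is $O(\eps^\theta)$ if $\beta>\theta$, and $O(\eps^\beta\log(1/\eps))$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta(r)$ be the supremum of $\big||z-z_0|^\nu|f(z)|-1\big|$ over $z\in D$ with $|z-z_0|\le r$. For small $r$,
\[
\HH\cap U_{(1+\delta(r))r^{-\nu}}\subset f\big(D\cap\{|z-z_0|<r\}\big)\subset U_{(1-\delta(r))r^{-\nu}} .
\]
The second inclusion is immediate. For the first, note that the preimage of the set on the left is connected, contains points near $z_0$, and avoids the circle $\{|z-z_0|=r\}$.

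So the probability in (\ref{limit}) lies between the two values of $\PP_x[E^{\lin S}_L]$ at $L=(1\pm\delta(r))r^{-\nu}$. Since $\delta(r)\to0$, Theorem \ref{subset} proves (i).

If $\pa D$ is analytic near $z_0$, then $\nu=1$ and $\delta(r)=O(r)$. For fixed $x$, the relative error in Theorem \ref{subset} is always $O(1/L)$. This proves (ii).

For a half-plane we may take $|f(z)|=1/|z-z_0|$. Then $L=1/r$ exactly, and (iv) follows from Theorem \ref{all}.

It remains to prove (iii). Take $z_0=1$ and $f(z)=\frac i2\frac{1+z}{1-z}$, so that $|f(z)+i/2|=1/|z-1|$. With $L=1/r$, the event in (\ref{limit}) becomes $\{\rho'>L\}$, where
\[
\rho'=\min_{l\in\Lambda}\,\sup_{z\in\eta_l}|z+i/2|\in[\rho,\rho+1/2].
\]
Define
\[
e(x,L)=L\Big(\frac{L^\alpha\,\PP_x[\rho>L]}{G(x)}-C_\Lambda\Big),
\]
and define $e'(x,L)$ in the same way with $\rho'$ in place of $\rho$. By Theorem \ref{all}, both are uniformly bounded for $x\in\W(1)$ and large $L$. Moreover $e(x,L)$ tends to a fixed multiple of $\Sigma(x)$, and $\int_{\W(1)}\Sigma\,dm=0$ by reflection.

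Suppose that the configuration, scaled by $1/R$, belongs to $\til E_1$. Then every bounded curve attains its largest modulus at a point $z$ with $R<|z|<2R$ and $\operatorname{Im}z>R/2$. At that point,
\[
|z+i/2|\ge|z|+\frac{\operatorname{Im}z}{2|z|}\ge|z|+\frac18 .
\]
Thus $R<\rho<2R$ and $\rho'\ge\rho+1/8$. For $R\ge1$ it follows that
\[
\frac1R\int_R^{3R}(e'-e)(x,L)\,dL\ge\frac{R^\alpha}{G(x)}\int_R^{3R}\PP_x[\rho\le L<\rho']\,dL\ge\frac18\,\til\psi(x/R).
\]
Integrate over $\W(1)$ against $m$, and let $R\to\infty$. If $e'(x,L)\to0$ for almost every $x$, the left side would tend to $0$ by bounded convergence. This contradicts Lemma \ref{lower}, and (iii) follows.
\end{proof}

\begin{Remark}
As in \cite{Z}, the constants $C_\Lambda$ are not computed. In Case (B), Theorem \ref{all} shows that the error in the half-plane has order exactly $r$ when $C'_\Lambda\Sigma(x)\ne0$, but we have not determined when $C'_\Lambda$ vanishes. We do not claim that the error terms in Theorem \ref{subset} are optimal for $S\ne\Lambda$.
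\end{Remark}

\end{document}
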